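\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{Rectifiable fake real spaces of every Kodaira dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dubouloz and Mangolte constructed $\Q$-acyclic real surfaces of every Kodaira dimension whose real loci are birationally diffeomorphic to $\R^2$. We extend their theorem to all dimensions and show that, from dimension three on, the topology can be made entirely standard. For every $n\geq3$ and every $\kappa\in\{-\infty,0,\ldots,n\}$, we construct smooth real affine varieties of Kodaira dimension $\kappa$, with arbitrarily many moduli, which are equivariantly diffeomorphic to $\C^n$ and whose real loci are birationally diffeomorphic to $\R^n$. The bound $n\geq3$ is sharp.
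\end{abstract}
\maketitle

\section*{Introduction}

A \emph{birational diffeomorphism} between two real algebraic manifolds is a real birational map which is defined, together with its inverse, at every real point. We call a real algebraic manifold $X$ \emph{rectifiable} if it is birationally diffeomorphic to $\C^n$ with its usual conjugation. The real locus of such an $X$ cannot be distinguished from $\R^n$ by means of rational functions, yet $X$ can be very different from $\C^n$. Here are two examples.

\begin{enumerate}
\item The complement in $\C^n$ of the hypersurface $1+x_1^{2d}+\cdots+x_n^{2d}=0$ is rectifiable, and it is of general type for large $d$.
\item The threefold $x+x^7y^6=z^2+t^3$ in $\C^4$ is rectifiable, by the map $(x,y,z,t)\mapsto(y/(1+x^6y^6),z,t)$. We will see that it has Kodaira dimension $0$.
\end{enumerate}

The first variety differs from $\C^n$ already by its first Betti number. The second one turns out to be diffeomorphic to $\C^3$. The following definition is due to Dubouloz and Mangolte \cite{DM16,DM17} for $n=2$.

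\begin{defn}
A \emph{fake real $n$-space} is a real algebraic manifold $X$ of dimension $n$, not isomorphic to $\C^n$, such that $X(\R)$ is diffeomorphic to $\R^n$ and $H_k(X;\Q)=0$ for all $k\geq1$.
\end{defn}

The main result of \cite{DM16} is that there are infinite families of rectifiable fake real planes of each Kodaira dimension $\kappa\in\{-\infty,0,1,2\}$. For $\kappa=-\infty$, families with arbitrarily many moduli are given in \cite{DM17}. Blanc and Dubouloz \cite{BD18} later introduced a real Kodaira dimension and used it to show that not all fake real planes are rectifiable. The rectifiable planes of \cite{DM16} have torsion in their homology when $\kappa\leq1$, and those of general type are not simply connected (Remark~\ref{rem:pi1}). So these surfaces, and their products, are still distinguished from affine spaces by their topology.

\begin{question}\label{q:main}
Suppose that $X$ is rectifiable and topologically indistinguishable from $\C^n$. Is $X$ isomorphic to $\C^n$? If not, what can its Kodaira dimension be?
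\end{question}

We say that a class of real varieties has \emph{arbitrarily many moduli} if, for every $N$, it contains a family depending algebraically on a parameter in a nonempty open subset of $\R^N$, in which each complex isomorphism type occurs at most countably many times. Our answer is the following.

\begin{thm}\label{thm:main}
Let $n\geq3$ and $\kappa\in\{-\infty,0,1,\ldots,n\}$. There exist affine fake real $n$-spaces $X$, with arbitrarily many moduli, such that:
\begin{enumerate}
\item $X$ has Kodaira dimension $\kappa$;
\item $X$ is rectifiable;
\item there is a diffeomorphism $X\to\C^n$ which transforms the real structure of $X$ into the usual conjugation.
\end{enumerate}
\end{thm}

Together with known results on surfaces, this determines the range of the theorem of Dubouloz and Mangolte for three notions of topological triviality.

\begin{cor}\label{cor:range}
Let $n\geq2$ and $\kappa\in\{-\infty,0,\ldots,n\}$. A rectifiable fake real $n$-space of Kodaira dimension $\kappa$
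\begin{enumerate}
\item always exists;
\item can be chosen $\Z$-acyclic if and only if $n\geq3$ or $\kappa=2$;
\item can be chosen diffeomorphic to $\C^n$ if and only if $n\geq3$.
\end{enumerate}
\end{cor}

For contractibility, which lies between the last two conditions, one case remains that we cannot decide, namely $n=\kappa=2$ (Question~\ref{q:open}).

As complex varieties, our examples are exotic affine spaces, and they are built from the known ones surveyed in \cite{Za00}. We use the surfaces of tom Dieck and Petrie \cite{tDP90}, the threefolds of Koras and Russell \cite{KR97}, and the affine modifications and suspensions of Kaliman and Zaidenberg \cite{Ka94,KZ99}. The difficulty is to combine contractibility and a prescribed Kodaira dimension with rectifiability. For $\kappa=0$ and $\kappa=2$, the positivity of the canonical class comes from singular fibers over non-real points. For $\kappa=1$, we use a conic bundle whose real locus lies over only one half of the real locus of the base. For $\kappa=3$, we start from a plane of general type of \cite{DM16} and kill its fundamental group by non-real degenerations. The same degeneration procedure then raises the dimension.

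\section{Generalities on fake real spaces}

\subsubsection*{Terminological conventions}
\begin{enumerate}
\item By a \emph{real algebraic manifold} we mean a smooth connected quasi-projective complex variety with an anti-regular involution $\sigma$. Its fixed locus is $X(\R)$. Homology is taken with integer coefficients unless otherwise stated.
\item A \emph{meridian} of a prime divisor is the boundary of a small disc transversal to it at a general point. If $E$ is a hypersurface in a smooth variety $X$, then $\pi_1(X\setminus E)\to\pi_1(X)$ is onto, and its kernel is normally generated by meridians of the components of $E$.
\end{enumerate}

\subsection{Logarithmic pluricanonical forms}
Let $X$ be a smooth variety and let $(V,B)$ be a smooth completion of $X$ with simple normal crossing (SNC) boundary. We put $R_m(X)=H^0(V,m(K_V+B))$. This is the space of regular $m$-canonical forms on $X$ having a pole of order at most $m$ along every prime divisor on every smooth birational model. The \emph{Kodaira dimension} $\kappa(X)$ is the order of growth of $\dim R_m(X)$. We use the following standard facts, see \cite[Chapter 11]{Ii82}.

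a) If $X^\circ\subset X$ is a dense open subset, then $R_m(X)$ consists of the elements of $R_m(X^\circ)$ which are regular on $X$.

b) We have $R_m(X\times Y)=R_m(X)\otimes R_m(Y)$. Moreover $R_m(\C)=0$ for $m\geq1$, and $R_m(\C^*)$ is spanned by $(d\tau/\tau)^m$.

We denote by $\Bs(X)\subset X$ the common zero locus of the elements of all the $R_m(X)$, $m\geq1$. It is preserved by isomorphisms. Both $\kappa(X)$ and $\Bs(X)$ can be computed using only the multiples $m$ of a fixed integer.

\subsection{Affine modifications}\label{sub:modif}
Let $f$ be a nonzero regular function on an affine variety $W$ of dimension $n$. Let $I$ be the ideal of a finite set of smooth points of $W$ at which $f=0$ and $df\neq0$. The \emph{modification of $W$ along $f$} at these points is the affine variety $W'=\operatorname{Spec}\OO(W)[I/f]$ \cite{Ka94,KZ99}. It is the union of $W\setminus\{f=0\}$ and of one divisor isomorphic to $\C^{n-1}$ over each center. If $(f,x_2,\ldots,x_n)$ are local coordinates at a center, then $(f,x_2/f,\ldots,x_n/f)$ are coordinates on $W'$ along the corresponding divisor. If $W$, $f$ and $I$ are real, so is $W'$.

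\subsection{Topology}
Recall that every invertible function on a $\Z$-acyclic smooth variety is constant.

\begin{lem}\label{lem:acyclic}
Let $X$ be a smooth variety of dimension $n$. Let $f_1,\ldots,f_d$ be regular functions whose zero divisors $E_j$ are reduced, irreducible, pairwise disjoint and homeomorphic to $\C^{n-1}$. If $X^\circ=X\setminus\bigcup E_j$ has the homology of a bouquet of $d$ circles, then $X$ is $\Z$-acyclic. If moreover the meridians of the $E_j$ normally generate $\pi_1(X^\circ)$, then $X$ is contractible.
\end{lem}

\begin{proof}
The group $H_k(X,X^\circ)\simeq H_c^{2n-k}(\bigcup E_j)$ is $\Z^d$ for $k=2$ and is zero otherwise. The winding numbers of the $f_j$ define a homomorphism $H_1(X^\circ)\to\Z^d$. Its composition with the boundary map $H_2(X,X^\circ)\to H_1(X^\circ)$ sends the transversal discs to a basis. As all three groups are isomorphic to $\Z^d$, the boundary map is an isomorphism, and $X$ is $\Z$-acyclic. Under the last hypothesis $X$ is also simply connected, hence contractible.
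\end{proof}

A smooth contractible affine variety of dimension $n\geq3$ is diffeomorphic to $\C^n$, by an argument of Ramanujam and Dimca, see \cite{Za00}. We need an equivariant version.

\begin{prop}\label{prop:equivariant}
Let $X$ be a contractible affine real algebraic manifold of dimension $n\geq3$ whose real locus is diffeomorphic to $\R^n$. Then $(X,\sigma)$ is equivariantly diffeomorphic to $\C^n$ with its usual conjugation.
\end{prop}

\begin{proof}
Choose a real closed embedding of $X$ in an affine space, and let $M$ be the intersection of $X$ with a large closed ball centered at the origin. Then $X$ is equivariantly diffeomorphic to the interior of $M$. The compact manifold $L=M\cap X(\R)$ has interior diffeomorphic to $\R^n$, so it is contractible. Hence it has an invariant tubular neighborhood $\nu\simeq L\times D^n$, on which $\sigma$ acts by $-1$ on the second factor.

The closure $C$ of $M\setminus\nu$ is a cobordism, relative to their common boundary, between $C_0=L\times S^{n-1}$ and the closure $C_1$ of $\partial M\setminus\nu$. Since $X$ is affine, $M$ has a handle decomposition with handles of index at most $n$. Dually, $M$ is obtained from $\partial M$ by attaching cells of dimension at least $n\geq3$. So $\partial M$ is connected and simply connected. As $L$ has codimension $n\geq3$, the manifolds $C$, $C_0$ and $C_1$ are connected and simply connected. By excision $H_*(C,C_0)=H_*(M,\nu)=0$, and by duality $H_*(C,C_1)=0$. Thus $C$ is an $h$-cobordism.

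The involution $\sigma$ acts freely on $C$, so $C/\sigma$ is a relative $h$-cobordism of dimension $2n\geq6$ with fundamental group $\Z_2$. The Whitehead group of $\Z_2$ is trivial, so $C/\sigma$ is a product by the $s$-cobordism theorem \cite{Mi66}. Hence $M$ is obtained from $\nu$ by attaching an equivariant collar along $C_0$. Its interior is therefore $\R^n\times\R^n$, with $\sigma$ acting by $(1,-1)$.
\end{proof}

So it is enough to construct contractible rectifiable affine varieties.

\subsection{Moduli}
Several of our families are indexed by the polynomials
\begin{equation}\label{eq:g}
g(s)=(s^2+1)\prod_{j=1}^N(s^2+\lambda_j^2),\qquad 1<\lambda_1<\cdots<\lambda_N .
\end{equation}
Their roots are simple and non-real.

\begin{lem}\label{lem:countable}
Given a smooth variety $Y$, there are at most countably many polynomials $g$ as in \eqref{eq:g} for which there is a nonconstant morphism $s\colon Y\to\C\setminus\{g=0\}$.
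\end{lem}

\begin{proof}
The group $\OO(Y)^*/\C^*$ is finitely generated. The classes of $s-i$ and $s+i$ in it determine $s$, because the equalities $s'-i=\alpha(s-i)$ and $s'+i=\beta(s+i)$ force $\alpha=\beta=1$. So there are countably many possible $s$, and each of them omits finitely many values.
\end{proof}

\section{Fake spaces of negative Kodaira dimension}

For $g$ as in \eqref{eq:g}, let $X_g\subset\C^4$ be the real threefold defined by
\[
g(x)^2y=z^2+t^3+g(x).
\]
For $g(x)=x$, this equation would define the Russell cubic. The proof below that $X_g$ is not an affine space follows the arguments of Makar-Limanov \cite{ML96} and Derksen \cite{De97} for that cubic.

\begin{prop}\label{prop:negative}
The threefolds $X_g$ are contractible rectifiable fake real spaces of Kodaira dimension $-\infty$, with arbitrarily many moduli.
\end{prop}

\begin{proof}
The threefold $X=X_g$ is smooth because the roots of $g$ are simple. The projection $\rho=(x,z,t)\colon X\to\C^3$ is an isomorphism over $\{g\neq0\}\times\C^2$. Hence $X$ is rectifiable and $\kappa(X)=-\infty$. For each root $c$ of $g$, the divisor of $x-c$ is the product of a cuspidal cubic and a line, which is homeomorphic to $\C^2$. So $X$ is contractible by Lemma~\ref{lem:acyclic}.

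We claim that the kernels of the nonzero locally nilpotent derivations of $\OO(X)$ generate the subalgebra $\C[x,z,t]$. This implies that $X\not\simeq\C^3$, and that the exceptional locus $\{g=0\}$ of $\rho$ is intrinsic. The proposition then follows from Lemma~\ref{lem:countable}, applied to the complement of this locus.

The derivations $g^2\partial_z+2z\partial_y$ and $g^2\partial_t+3t^2\partial_y$ show that the algebra in question contains $x$, $z$ and $t$. Conversely, let $f\in\OO(X)\subset\C[x,g^{-1},z,t]$ be killed by a nonzero locally nilpotent derivation, and suppose that $f$ has a pole along a plane $x=c$. Filter $\OO(X)$ by the order of the pole along this plane. Then $\xi=x-c$, $y$, $z$, $t$ have degrees $-1,2,0,0$. The leading form of the equation of $X$ is irreducible, and after rescaling $y$ the associated graded algebra is
\[
G=\C[\xi,y,z,t]/(\xi^2y-z^2-t^3)\subset\C[\xi^{\pm1},z,t].
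\]

We use the standard properties of locally nilpotent derivations \cite[Chapter 1]{Fr17}. Our derivation induces a nonzero homogeneous locally nilpotent derivation $\partial$ of $G$ which kills the leading form of $f$. That form has positive degree, so it is divisible by $y$. Since $\ker\partial$ is factorially closed, $\partial y=0$. Replacing $\partial$ by its top component, we may assume that it is also homogeneous for the grading in which $\xi,y,z,t$ have degrees $0,6,3,2$.

The kernel of $\partial$ has transcendence degree $2$, so it contains a bihomogeneous element algebraically independent of $y$. This element has the form $\xi^iy^jP(z,t)$ with $P$ quasi-homogeneous. If $\partial\xi=0$, then $\partial(z^2+t^3)=0$. So in every case the kernel contains $z$, or $t$, or $z^2+\lambda t^3$ for some $\lambda\neq0$. A general common level set of this element and of $y$ is either isomorphic to $\C^*$ or finite over an affine elliptic curve. It therefore contains no nontrivial orbit of the additive group, a contradiction.
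\end{proof}

\section{Fake spaces of Kodaira dimension $0$ and $2$}

\subsection{Construction and first properties}
Let $n=r+2\geq3$, let $d\geq6$ be even, and let $h\in\R[t]$ satisfy $h(0)=0$. On $\C^{n+1}$, with coordinates $x,y_1,\ldots,y_r,z,t$, we put
\[
q=z^2+t^3,\qquad u_1=xy_1+h(t),\qquad u=u_1y_2\cdots y_r .
\]
We let $X=X(n,d,h)$ be the real hypersurface defined by
\[
x(1+u^d)=z^2+t^3 .
\]
For $n=3$ and $h=0$, it is a threefold of the type studied by Koras and Russell \cite{KR97}. On the open subset $X^\circ=\{x\neq0\}$ we can use $u_1$ as a coordinate in place of $y_1$. In particular, $X^\circ$ does not depend on $h$.

\begin{prop}\label{prop:zero-top}
The variety $X$ is smooth, contractible and rectifiable.
\end{prop}

\begin{proof}
At a singular point of $X^\circ$ we would have $1+u^d=0$, but then the derivative of the equation with respect to $u_1$ is nonzero. At a singular point with $x=0$ we would have $z=t=0$, hence $u=0$, but then the derivative with respect to $x$ equals $1$. So $X$ is smooth.

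Put $Y=y_1/(1+u^d)$, so that $qY=xy_1$. The map $(Y,y_2,\ldots,y_r,z,t)\colon X\dashrightarrow\C^n$ has an inverse, given by
\[
u=(qY+h(t))y_2\cdots y_r,\qquad x=\frac{q}{1+u^d},\qquad y_1=Y(1+u^d).
\]
Both maps are defined at all real points, since $d$ is even. So $X$ is rectifiable.

The projection $\varphi=(x,u_1,y_2,\ldots,y_r)\colon X^\circ\to\C^*\times\C^r$ is the pull-back of $q\colon\C^2\to\C$ by the function $c=x(1+u^d)$. The fibers of $q$ are reduced irreducible affine curves, so $R^0q_!\Z=0$ and $R^2q_!\Z=\Z$. The fiber over $0$ is homeomorphic to $\C$, so $R^1q_!\Z$ is the extension by zero of a local system $\mathcal L$ on $\C^*$. Its monodromy has characteristic polynomial $\lambda^2-\lambda+1$, which takes the value $1$ at $\lambda=1$. Hence $H_c^*(\C^*,\mathcal L)=0$.

Put $\Omega=\C^r\setminus\{u^d=-1\}$. The locus $\{c\neq0\}$ is isomorphic to $\C^*\times\Omega$, with $c$ as first coordinate. By base change and the K\"unneth formula, $R^1\varphi_!\Z$ has no cohomology with compact supports. The Leray spectral sequence gives $H_c^k(X^\circ)\simeq H_c^{k-2}(\C^*\times\C^r)$, so $X^\circ$ has the homology of a circle. The divisor of $x$ is $\{q=0\}\times\C^r$, which is homeomorphic to $\C^{n-1}$. Thus $X$ is $\Z$-acyclic by Lemma~\ref{lem:acyclic}.

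Finally, $X\setminus\{q=0\}\simeq U\times\Omega$, where $U=\C^2\setminus\{q=0\}$. A meridian of $\{x=0\}$ projects to a meridian of the cuspidal cubic in $U$ and to a trivial loop in $\Omega$. So it normally generates the factor $\pi_1(U)$. The other components of $\{q=0\}$ are the divisors $\{u=\zeta\}$ with $\zeta^d=-1$. They are reduced, so their meridians project to normal generators of $\pi_1(\Omega)$. Hence $X$ is simply connected.
\end{proof}

\subsection{Kodaira dimension}
We put $v=z^2/x$ and $v'=t^3/x=1+u^d-v$. The torus $T=(\C^*)^r$ acts on $X^\circ$ by
\[
(\lambda,\lambda_2,\ldots,\lambda_r)\cdot(x,u_1,y_j,z,t)=\Big(\lambda^6x,\ \frac{u_1}{\lambda_2\cdots\lambda_r},\ \lambda_jy_j,\ \lambda^3z,\ \lambda^2t\Big),
\]
and the morphism $(u,v)\colon X^\circ\to\C^2$ is invariant and surjective. With $\tau=z/t$ we have $t=\tau^2v'/v$, $z=\tau t$ and $x=z^2/v$. So $(u,v;\tau,y_2,\ldots,y_r)$ is an equivariant isomorphism
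\begin{equation}\label{eq:product}
X\setminus\{xztu=0\}\simeq\Sigma\times T,\qquad\text{where }\Sigma=\C^2\setminus\{uvv'=0\}.
\end{equation}
Each of the three curves in $\C^2\setminus\Sigma$ is dominated by a divisor of $X^\circ$. Hence a regular function on $\Sigma$ is regular on $X^\circ$ if and only if it is a polynomial in $u$ and $v$.

\begin{prop}\label{prop:zero-kod}
We have $\kappa(X)=0$ if $d=6$ and $\kappa(X)=2$ if $d\geq8$. In both cases $\Bs(X)=\{x=0\}$.
\end{prop}

\begin{proof}
Put $\Theta=dy_2/y_2\wedge\cdots\wedge dy_r/y_r$. The Poincar\'e residue is a nowhere vanishing canonical form on $X$, equal up to sign to $\vol=q^{-1}\,du\wedge\Theta\wedge dz\wedge dt$. From $v=(1+u^d)z^2/q$ we obtain
\[
du\wedge dv\wedge\frac{d\tau}{\tau}\wedge\Theta=\pm\frac{zt^2}{x}\,\vol,\qquad\Big(\frac{zt^2}{x}\Big)^6=x\,v^3v'^4 .
\]
By \eqref{eq:product}, the elements of $R_{6k}(X)$ are the forms
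\[
\omega=p(u,v)\,x^k\,\vol^{6k}
\]
which are regular on $X$ and for which $\eta=p\,v^{-3k}v'^{-4k}(du\wedge dv)^{6k}$ belongs to $R_{6k}(\Sigma)$. Regularity on $X^\circ$ means that $p$ is a polynomial.

We complete $\C^2$ into the Hirzebruch surface $\mathbb F_d$, with second chart $(1/u,v/u^d)$. The complement of $\Sigma$ is then an SNC divisor. It consists of the closures of the three affine curves, the fiber $u=\infty$ and the negative section $v=\infty$. Along the first three components, $\eta$ has poles of order at most $6k$. Let $\deg p$ be the degree of $p$ for the weights $\deg u=1$ and $\deg v=d$. The orders of the poles of $\eta$ along $u=\infty$ and $v=\infty$ are respectively
\[
\deg p+6k(d+2)-7kd\qquad\text{and}\qquad\deg_vp+5k .
\]
The first is at most $6k$ if and only if $\deg p\leq k(d-6)$. This inequality implies $\deg_vp<k$. Then the second order is less than $6k$, and $\omega$ is regular and vanishes along $\{x=0\}$. Therefore
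\[
R_{6k}(X)=\{\,p(u,v)\,x^k\,\vol^{6k}\ :\ p\in\C[u,v],\ \deg p\leq k(d-6)\,\},
\]
and the assertions follow.
\end{proof}

\subsection{Moduli}

\begin{prop}\label{prop:zero-moduli}
For fixed $n$ and $d$, the varieties $X(n,d,h)$ with $h=t+t^2+\lambda_1t^3+\cdots+\lambda_Nt^{N+2}$ are pairwise non-isomorphic over $\C$.
\end{prop}

\begin{proof}
Let $\psi$ be an automorphism of $X^\circ$ which normalizes $T$. It acts on the ring of invariants $\C[u,v]$. The divisors $\{z=0\}$ and $\{t=0\}$ are the only prime divisors of $X^\circ$ with nontrivial generic stabilizers, which have orders $2$ and $3$. So $\psi$ preserves each of them, and $\psi^*v=\alpha v$, $\psi^*v'=\beta v'$ for some $\alpha,\beta\in\C^*$. This gives
\[
(\psi^*u)^d=\beta u^d+(\alpha-\beta)v+\beta-1 .
\]
The right hand side is a $d$-th power only if $\alpha=\beta=1$. Thus $\psi^*v=v$ and $\psi^*u=\zeta u$ with $\zeta^d=1$.

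Since $\kappa(X^\circ)\geq0$, the affine variety $X^\circ$ has no nontrivial action of the additive group. By a theorem of Arzhantsev and Gaifullin \cite{AG17}, the automorphism group of such a variety contains a torus $T'$ which contains every other torus. By the previous paragraph, the connected group $T'$ fixes $u$ and $v$. So $\dim T'\leq n-2$, and $T'=T$. Hence every automorphism of $X^\circ$ normalizes $T$.

Now let $\psi\colon X(n,d,h)\to X(n,d,h')$ be an isomorphism. By Proposition~\ref{prop:zero-kod}, it preserves $\{x=0\}$, so it restricts to an automorphism of $X^\circ$. Neither $t$ nor $u$ vanishes identically on $\{x=0\}$, so $\psi$ preserves the divisors of $t$ and of $u$. The second is the sum of the prime divisors of $u_1,y_2,\ldots,y_r$. Since invertible functions are constant, $\psi^*t=\mu t$, and $\psi^*u_1$ equals $\lambda u_1$ or $\lambda y_j$ with $j\geq2$, for some $\lambda,\mu\in\C^*$. On $\{x=0\}$ we have $\psi^*u_1=h'(\mu t)$. This excludes $\lambda y_j$ and gives $h'(\mu t)=\lambda h(t)$. Comparing the coefficients of $t$ and $t^2$, we find $\lambda=\mu=1$, hence $h=h'$.
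\end{proof}

\section{Fake spaces of Kodaira dimension $1$}

\subsection{Construction}
In this section we put $q=t^3-z^2$ and $U=\C^2\setminus\{q=0\}$. On the open subset $\{t\neq0\}$ of $\C^2$ we use the coordinates
\[
\tau=z/t,\qquad e=t-\tau^2,
\]
in which $q=t^2e$. Let $k\geq2$, and let $h(e)=1+\lambda_1e+\cdots+\lambda_{k-1}e^{k-1}$ be a real polynomial. The curve $\tau=h(e)$ meets the cuspidal cubic $\{q=0\}$ transversally at the point $(z,t)=(1,1)$.

We modify $\C^2$ along $q$ at this point, and repeat the operation $k-1$ more times at the point where the proper transform of this curve meets the divisor of $q$. The result is a smooth real affine surface $F=U\cup A$, in which $A\simeq\C$ is the reduced divisor of $q$. On $A$ we have $z=t=1$. The open subset $\{t\neq0\}$ of $F$ contains $A$, and it is isomorphic to
\begin{equation}\label{eq:chart}
\{(e,y)\in\C^2 : e+\tau^2\neq0\},\qquad\text{where }\tau=h(e)+e^ky .
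\end{equation}
The surface $U$ has the homology of a circle, and a meridian of $A$ is a meridian of the cubic. So $F$ is contractible by Lemma~\ref{lem:acyclic}. It is one of the surfaces of \cite{tDP90}. We define
\[
X_h=\{a^2+b^2=q\}\subset F\times\C^2_{a,b}.
\]

\subsection{Properties}

\begin{prop}\label{prop:one}
The threefolds $X_h$ are contractible rectifiable fake real spaces of Kodaira dimension $1$. For fixed $k$, they are pairwise non-isomorphic over $\C$.
\end{prop}

\begin{proof}
Put $X=X_h$, $\xi=a+ib$ and $\xi'=a-ib$. Since $\xi\xi'=q$ and $A$ is smooth, $X$ is smooth. The divisor of $\xi$ is $A\times\C$, and its complement is $F\times\C^*$. So $X$ is contractible by Lemma~\ref{lem:acyclic}.

At a real point of $X$ we have $q\geq0$. If $q>0$ then $t^3>z^2\geq0$, and if $q=0$ then $t=1$. So $X(\R)$ lies over the chart \eqref{eq:chart}, and the map
\[
(a',b',y)=(a/t,\ b/t,\ y)\colon X\dashrightarrow\C^3
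\]
is defined at every real point. Its inverse is given by
\[
e=a'^2+b'^2,\qquad\tau=h(e)+e^ky,\qquad t=e+\tau^2,\qquad a=ta',\qquad b=tb'.
\]
At a point of $\R^3$ we have $e\geq0$, and $\tau=1$ if $e=0$. So $t>0$, and the inverse is defined there. Thus $X$ is rectifiable.

Put $w=t^3/q$, so that $w-1=z^2/q$. The functions $(w,\tau,\xi)$ identify $X\setminus\{qzt=0\}$ with $(\C\setminus\{0,1\})\times\C^*\times\C^*$, and $dw\wedge d\tau/\tau=zt^2q^{-2}\,dz\wedge dt$. Hence every element of $R_{6j}(X)$ has the form
\[
\omega=\frac{p(w)}{w^{4j}(w-1)^{3j}}\Big(dw\wedge\frac{d\tau}{\tau}\wedge\frac{d\xi}{\xi}\Big)^{6j}=\frac{p(w)}{q^{5j}}\Big(dz\wedge dt\wedge\frac{d\xi}{\xi}\Big)^{6j}.
\]
Such a form is regular on $X\setminus\{q=0\}$ if and only if $p$ is a polynomial. It then has logarithmic poles if and only if $\deg p\leq j$. Along $A$, the form $dz\wedge dt$ is the product of $q^k\,dq\wedge dy$ and an invertible function, and $dq\wedge d\xi/\xi=d\xi'\wedge d\xi$ is regular. So if $\deg p\leq j$, then $\omega$ vanishes to order at least $6j(k-1)>0$ along $\{q=0\}$. We conclude that $\dim R_{6j}(X)=j+1$. Thus $\kappa(X)=1$, and $\Bs(X)=\{q=0\}$.

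Let $\psi\colon X_h\to X_{h'}$ be an isomorphism. It preserves the reduced divisor $\{q=0\}$, so it multiplies $q$ by a constant. Up to a scalar, the form with $p=1$ is the only element of $R_6(X)$ without zeros outside this divisor. Hence $\psi^*w$ is an affine function of $w$. The morphism $w\colon X\setminus\{q=0\}\to\C$ has exactly two multiple fibers, of multiplicities $3$ and $2$, so $\psi^*w=w$. As $t^3=wq$ and $z^2=(w-1)q$, the map $\psi$ multiplies $t$ and $z$ by constants. These are equal to $1$, because $z=t=1$ on $\{q=0\}$. So $\psi$ preserves $e$ and $\tau$, and $(h'(e)-h(e))/e^k=y-\psi^*y$ is regular along $\{q=0\}$. This forces $h=h'$.
\end{proof}

\section{Fake spaces of higher Kodaira dimension}

\subsection{Non-real degenerations}\label{sub:degeneration}
Let $Y$ be a $\Z$-acyclic rectifiable affine real algebraic manifold of dimension $n-1\geq2$ with $\kappa(Y)\geq0$, and let $g$ be as in \eqref{eq:g}. Suppose that $s\colon W\to\C$ is a real function on a real affine variety such that:

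a) there is a real isomorphism $W\setminus\{g(s)=0\}\simeq Y\times(\C\setminus\{g=0\})$ under which $s$ is the second projection;

b) over each root $c$ of $g$ there is a smooth point $w_c$ of $W$ at which $ds\neq0$.

We choose these points so that $\sigma(w_c)=w_{\bar c}$, and we let $X$ be the modification of $W$ along $g(s)$ at the points $w_c$. It is a smooth real affine variety. It is the union of $X^\circ=Y\times(\C\setminus\{g=0\})$ and of the reduced divisors $E_c=\{s=c\}\simeq\C^{n-1}$. The computation of its Kodaira dimension below is Kaliman's \cite{Ka94}.

\begin{lem}\label{lem:degeneration}
The variety $X$ is $\Z$-acyclic and rectifiable, and $\kappa(X)=\kappa(Y)+1$. A given complex isomorphism type of $X$ arises from at most countably many polynomials $g$. If $Y$ is contractible, so is $X$.
\end{lem}

\begin{proof}
The open subset $X^\circ$ contains all the real points of $X$ and of $Y\times\C$, so $X$ is rectifiable. The topological assertions follow from Lemma~\ref{lem:acyclic}.

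Let $(s-c,x_2,\ldots,x_n)$ be local coordinates at $w_c$, and put $x_j'=x_j/(s-c)$. Near $w_c$, an element of $R_m(X^\circ)$ is the product of a regular function and the $m$-th power of
\[
\frac{ds}{s-c}\wedge dx_2\wedge\cdots\wedge dx_n=(s-c)^{n-2}\,ds\wedge dx_2'\wedge\cdots\wedge dx_n' .
\]
So it is regular on $X$, and it vanishes along $E_c$ because $n\geq3$. Thus $R_m(X)=R_m(X^\circ)$. Since $g$ has at least two roots, $\kappa(X)=\kappa(Y)+1$. Moreover $X\setminus\Bs(X)$ is a nonempty open subset of $X^\circ$, and Lemma~\ref{lem:countable} applies to it.
\end{proof}

\subsection{Contractible threefolds of general type}
We recall the surface $S(3,1)$ of \cite[\S\ 5.2]{DM16}. Let $D\subset\mathbb{CP}^2$ be the real tricuspidal quartic considered there, which has one real cusp and two conjugate ones. The tangent line $\ell$ at the real cusp meets $D$ transversally at another real point $p$. Let $V$ be obtained by blowing up $p$ and then, twice, the point of the proper transform of $D$ lying over $p$. We denote the successive exceptional curves by $E_1$, $E_2$, $E_3$, and we use the same letters for proper transforms. Dubouloz and Mangolte prove that
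\[
S=V\setminus(D\cup\ell\cup E_1\cup E_2)
\]
is a $\Z$-acyclic rectifiable fake real plane of Kodaira dimension $2$.

\begin{lem}\label{lem:Z}
The surface $Z=V\setminus(\ell\cup E_1\cup E_2)$ is affine and simply connected.
\end{lem}

\begin{proof}
It is simply connected because it contains $\mathbb{CP}^2\setminus\ell\simeq\C^2$. The curves $\ell,E_1,E_2$ form a chain with self-intersections $0,-2,-2$. So the divisor $H=6\ell+3E_1+E_2$ has intersection numbers $3,1,1$ with them.

Any other irreducible curve disjoint from $\ell$ is either $E_3$, which meets $E_2$, or the proper transform of a line through $p$. By the Pl\"ucker formulas $D$ has no flex, so the proper transform of such a line meets $E_1$ or $E_2$. Hence $H$ is ample by the Nakai--Moishezon criterion, and $Z$ is affine.
\end{proof}

Let $\hat Z\to Z$ be the real principal $\C^*$-bundle associated with $\OO_Z(D)$. It is a smooth affine threefold. The canonical section of $\OO_Z(D)$ is a function $f$ on $\hat Z$ whose divisor is the inverse image of $D$. Together with the projection, it identifies $\{f\neq0\}$ with $S\times\C^*$. We put
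\[
W=\{f=g(s)\}\subset\hat Z\times\C .
\]
Then a) of \S\ \ref{sub:degeneration} holds with $Y=S$. Fix a real point $\hat z\in\hat Z$ over a smooth point of $D\cap Z$. Since $df\neq0$ at $\hat z$, the points $w_c=(\hat z,c)$ satisfy b). Let $X$ be the resulting threefold.

\begin{prop}\label{prop:three}
The threefolds $X$ so obtained are contractible rectifiable fake real spaces of Kodaira dimension $3$, with arbitrarily many moduli.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:degeneration}, it remains to show that $X$ is simply connected. The group $\pi_1(X)$ is the quotient of $\pi_1(S)\times\pi_1(\C\setminus\{g=0\})$ by the normal subgroup generated by meridians of the $E_c$. Near $w_c$, a local equation of $D$ pulls back to the product of $s-c$ and an invertible function. So a meridian of $E_c$ has the form $(\gamma_c,\mu_c)$, where $\gamma_c$ is a meridian of $D$ and $\mu_c$ is a loop around $c$.

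In $\pi_1(X)$ we have $\gamma_c=\mu_c^{-1}$, so $\gamma_c$ commutes with the image of $\pi_1(S)$. By Lemma~\ref{lem:Z}, $\gamma_c$ normally generates $\pi_1(S)$. The image of $\pi_1(S)$ is therefore cyclic, and it is trivial because $H_1(S)=0$. All the $\mu_c$ are then trivial as well.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:equivariant}, it suffices to find contractible rectifiable affine fake real spaces, with arbitrarily many moduli, for each pair $(n,\kappa)$. For $n=3$, they are given by Proposition~\ref{prop:negative} if $\kappa=-\infty$, by Propositions~\ref{prop:zero-top}, \ref{prop:zero-kod} and \ref{prop:zero-moduli} if $\kappa\in\{0,2\}$, by Proposition~\ref{prop:one} if $\kappa=1$, and by Proposition~\ref{prop:three} if $\kappa=3$.

For $n\geq4$ we argue by induction. If $\kappa=0$, we take the varieties $X(n,6,h)$. If $\kappa\geq1$, we choose a contractible example $Y$ for the pair $(n-1,\kappa-1)$ and apply Lemma~\ref{lem:degeneration} to $W=Y\times\C$. If $\kappa=-\infty$, we take the products $X(3,6,h)\times\C^{n-3}$. By the cancellation theorem of Iitaka and Fujita \cite{IF77}, an isomorphism $Y\times\C^m\simeq Y'\times\C^m$ with $\kappa(Y)\geq0$ implies $Y\simeq Y'$. So these products are not isomorphic to $\C^n$, and they are pairwise non-isomorphic for $h$ as in Proposition~\ref{prop:zero-moduli}.
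\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
By Theorem~\ref{thm:main}, we may assume that $n=2$. The existence statements are then those of \cite{DM16}. Every real structure on $\C^2$ is equivalent to the usual one \cite{Kam75}, so a fake real plane is not isomorphic to $\C^2$ over $\C$. By Ramanujam's theorem \cite{Ra71}, it is not homeomorphic to $\C^2$ either. This gives (3).

A smooth $\Z$-acyclic complex surface with $\kappa\leq0$ is isomorphic to $\C^2$ \cite[Chapter 3, \S\ 4]{Miy01}. By the classification in \cite{DM17}, recalled in \cite[\S\ 4.1]{DM16}, a $\Z$-acyclic fake real plane with $\kappa=1$ has an SNC completion whose boundary is a tree of real projective lines. For such a surface the real Kodaira dimension equals $\kappa$, whereas it is $-\infty$ for a rectifiable surface \cite[\S\ 2]{BD18}. This gives (2).
\end{proof}

\begin{rem}\label{rem:pi1}
The planes of general type $S(\mu,\nu)$ of \cite[\S\ 5.2]{DM16} are not simply connected, which is why $W=S\times\C$ does not suffice in Proposition~\ref{prop:three}. Indeed, projecting from the real cusp and completing the square, we obtain complex coordinates on $\mathbb{CP}^2\setminus\ell$ in which $D$ has equation $y^2=(x^2+1)^3$. The function $y^2/(x^2+1)^3$ defines a surjective morphism $S(\mu,\nu)\to\mathbb{CP}^1$ with connected general fibers. Its fibers over $0$, $\infty$ and $1$ have multiplicities $2$, $3$ and $\mu+2\nu\geq5$. So $\pi_1(S(\mu,\nu))$ surjects onto a nontrivial triangle group.
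\end{rem}

By Corollary~\ref{cor:range}, a contractible rectifiable fake real plane would have to be of general type.

\begin{question}\label{q:open}
Is every contractible rectifiable real algebraic surface isomorphic to $\C^2$?
\end{question}

\end{document}
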